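\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Mixed dispersion NLS equation]{Infinitely many solutions to a mixed dispersion NLS equation in every dimension $N\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\Delta^2u-\beta\Delta u=g(u)$ in $\RN$, $N\ge2$, where $g$ is odd, continuous and subcritical, and its primitive $G$ is positive somewhere. For $\beta\ge0$ we find infinitely many radial solutions, and infinitely many non-radial ones if $N\ge4$, as soon as $g(s)<0$ for small $s>0$. We also treat the general zero mass condition. This removes the additional hypotheses of d'Avenia, Pomponio and Schino in dimensions two and four. If $g$ has mass $m>0$, the conclusion extends to almost every $\beta\in(-2\sqrt m,0)$, and to every such $\beta$ when $g(s)s\ge2G(s)$. We also prove a sharp Adams inequality in $\R^4$ that the same authors left open.
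\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $\beta\in\R$. This paper concerns the equation
\begin{equation}\label{eq}
\Delta^2u-\beta\Delta u=g(u)\quad\text{in }\RN.
\end{equation}
Put $G(s):=\int_0^sg$, $2^*:=2N/(N-2)$ for $N\ge3$, and $2^{**}:=2N/(N-4)$ for $N\ge5$. We call an even continuous function $\Phi$ \emph{subcritical} if, as $s\to+\infty$,
\[
\Phi(s)=o(s^{2^{**}})\ \text{ when }N\ge5,\qquad \Phi(s)=o(e^{\alpha s^2})\text{ for all }\alpha>0\ \text{ when }N=4.
\]
Nothing is required when $N\le3$. Our assumptions are:
\begin{itemize}
\item[(g1)] $g\colon\R\to\R$ is odd and continuous;
\item[(g2)] $g(s)<0$ for all sufficiently small $s>0$;
\item[(g3)] $s(g(s)+b(s))$ is subcritical for some odd, continuous, non-decreasing function $b$;
\item[(g4)] $G(s_0)>0$ for some $s_0>0$.
\end{itemize}
The absorption term $b$ may grow arbitrarily fast. Condition (g2) prescribes no rate at the origin. It contains the \emph{positive mass case}
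\begin{itemize}
\item[(g2$_m$)] $\limsup_{s\to0}g(s)/s\le-m<0$.
\end{itemize}
As an alternative to (g2) we allow the \emph{zero mass case} in the form of Berestycki and Lions \cite{BL}:
\begin{itemize}
\item[(g2$_0$)] $\limsup_{s\to0^+}g(s)/s^{p-1}\le0$, where either $\beta>0$, $N\ge3$, $p=2^*$, or $\beta=0$, $N\ge5$, $p=2^{**}$.
\end{itemize}

Equation \eqref{eq} describes the standing waves of a Schr\"odinger equation with second- and fourth-order dispersion. The fourth-order term has a stabilizing effect \cite{KS}, and it arises in optics as a correction to the paraxial approximation \cite{FIP}.

By a \emph{solution} we mean a function $u\in H^2_\loc(\RN)$ that satisfies \eqref{eq} in the sense of distributions and is such that
\[
D^2u,\ \beta\nabla u\in L^2(\RN),\qquad G(u),\ g(u)u\in L^1(\RN),\qquad \lim_{|y|\to\infty}\|u\|_{L^2(B(y,1))}=0.
\]
Its energy is
\[
I_\beta(u):=\frac12\int\big[(\Delta u)^2+\beta|\nabla u|^2\big]-\int G(u).
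\]
Under (g2$_m$) every solution belongs to $H^2(\RN)$. If $\beta>0$ and $N\ge3$, every solution belongs to $D^2(\RN)$, the completion of $C_c^\infty(\RN)$ for the norm $\|u\|_{D^2}:=(\|\Delta u\|_2^2+\|\nabla u\|_2^2)^{1/2}$. Both facts are proved in Lemma \ref{le:id}.

Let $\cO$ be a closed subgroup of $O(N)$ and $\chi\colon\cO\to\{\pm1\}$ a continuous homomorphism. A function $u$ is \emph{equivariant} if $u\circ T=\chi(T)u$ for all $T\in\cO$. We call the symmetry $(\cO,\chi)$ \emph{admissible} if every $x\ne0$ has an infinite orbit and there is an equivariant polynomial $P\not\equiv0$. The main examples are the following.
\begin{itemize}
\item $N\ge2$: $\cO=O(N)$, $\chi=1$, $P=1$. This gives the radial functions.
\item $N=4$ or $N\ge6$: write $x=(x^1,x^2,x^3)\in\R^{n}\times\R^{n}\times\R^{N-2n}$ with $n\ge2$ and $N-2n\ne1$. Take the functions that are radial in each block and change sign when $x^1$ and $x^2$ are exchanged \cite{BW}. Here $P=|x^1|^2-|x^2|^2$.
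\item $N=5$: identify $\R^5$ with the traceless symmetric $3\times3$ matrices. Take the odd functions that are invariant under conjugation by $SO(3)$. Here $P=\det$. This class was used by Ji and Luo \cite{JiLuo} for $-\Delta u=g(u)$.
\end{itemize}
The last two classes contain no radial function except $0$.

Our first result deals with $\beta\ge0$.

\begin{theorem}\label{th:1}
Let $N\ge2$ and $\beta\ge0$. Assume {\rm(g1)}, {\rm(g3)}, {\rm(g4)}, and either {\rm(g2)} or {\rm(g2$_0$)}. For every admissible symmetry, \eqref{eq} has a sequence $\{u_k\}$ of equivariant solutions with $I_\beta(u_k)\to+\infty$. In particular, there are infinitely many radial solutions, and infinitely many non-radial ones if $N\ge4$.
\end{theorem}

For negative $\beta$ we need a positive mass.

\begin{theorem}\label{th:2}
Let $N\ge2$, assume {\rm(g1)}, {\rm(g2$_m$)}, {\rm(g3)}, {\rm(g4)}, and fix an admissible symmetry. Then \eqref{eq} has a sequence $\{u_k\}\subset H^2(\RN)$ of equivariant solutions with $I_\beta(u_k)\to+\infty$
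\begin{itemize}
\item[(a)] for almost every $\beta\in(-2\sqrt m,0)$;
\item[(b)] for every $\beta\in(-2\sqrt m,0)$ for which there are $\gamma\ge2$ and $\mu\in(\beta^2/4,m)$ with
\begin{equation}\label{AR}
g(s)s+\mu s^2\ge\gamma\Big(G(s)+\frac\mu2s^2\Big)\quad\text{for all }s\in\R.
\end{equation}
\end{itemize}
\end{theorem}

The new case in (b) is $\gamma=2$, where \eqref{AR} reads $g(s)s\ge2G(s)$. This holds whenever $g(s)/s$ is non-decreasing on $(0,\infty)$. It covers saturable nonlinearities, and for $g(s)=s\log s^2$ the two theorems give infinitely many solutions for every $\beta\in\R$.

Our last result answers the question in \cite[Section 4]{DPS}. For radial functions the inequality is \cite[Lemma 3.2]{DPS}.

\begin{theorem}\label{th:3}
The supremum of $\int_{\R^4}(e^{\alpha u^2}-1-\alpha u^2)$ over all $u\in D^2(\R^4)$ with $\|u\|_{D^2}\le1$ is finite for $\alpha=32\pi^2$ and infinite for $\alpha>32\pi^2$.
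\end{theorem}

The closest earlier work is that of d'Avenia, Pomponio and Schino \cite{DPS}; we refer to its arXiv version of February 2022. There (g3) is assumed with $b=0$. In the positive mass case $g(s)/s$ must be bounded near $0$, and for $N=2$ condition \eqref{AR} is required with $\gamma>2$ and $\mu=m$. In the zero mass case two sub-cases of (g2$_0$) are treated, for $N\ge3$ and $\beta>0$, and the non-radial solutions in $\R^4$ require $g(s)=o(e^{\alpha s^{4/3}})$ for all $\alpha>0$. Non-radial solutions in $\R^5$ are not obtained. For $\beta\ge0$, Theorem \ref{th:1} removes all these restrictions.

The range $\beta\le0$ needs a comment. For $N\ge3$, \cite[Theorem 1.1]{DPS} is stated for all $\beta>-2\sqrt m$. However, the proof of \cite[Lemma 2.17]{DPS} deduces bounds on $\|\Delta u_n\|_2$ and $\|\nabla u_n\|_2$ from a bound on $2\|\Delta u_n\|_2^2+\beta\|\nabla u_n\|_2^2$, and this step is valid only for $\beta>0$. We therefore do not rely on that statement. For general $g$, our theorems prove it in all dimensions $N\ge2$ except for a null set of negative $\beta$. We have not been able to remove this null set, and Section \ref{s:open} exhibits an obstruction.

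Among other related works, \cite{BN,BCdN} study ground states of \eqref{eq} for power nonlinearities, and \cite{MS} obtains a ground state for general $g$ when $\beta=0$ and $N\ge5$; see \cite{CCM} for higher orders. For $-\Delta u=g(u)$, radial multiplicity is proved in \cite{BL,HIT} and non-radial multiplicity in \cite{BW,M,JL,JiLuo,TW}.

Under our assumptions $I_\beta$ need not be finite on $H^2(\RN)$. We thus truncate $g$, add a small mass, and solve the resulting problems by the monotonicity trick of Struwe and Jeanjean \cite{St,J} (see \cite{JL} for a symmetric version). The main point is to pass to the limit with a bound on $\|D^2u\|_2$ alone. By symmetry, this bound makes $u$ almost affine on every distant unit ball. A small non-zero affine function cannot solve \eqref{eq}, because of (g2). It follows that the approximate solutions are uniformly small outside a fixed ball. This local argument replaces the global rescaling of \cite{HIT,DPS} and does not depend on the dimension. It also shows that the minimax levels diverge, uniformly in the approximation.

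Section \ref{s:2} sets up this scheme and proves Theorem \ref{th:1}. Theorems \ref{th:2} and \ref{th:3} are proved in Sections \ref{s:3} and \ref{s:4}, and Section \ref{s:open} discusses what remains open.

\medskip\noindent{\bf Notations.}
Integrals without a domain are over $\RN$, and $\|\cdot\|_r$ is the norm of $L^r(\RN)$. We write $B_R:=B(0,R)$; $\B^k$ is the closed unit ball of $\R^k$ and $\Sp^{k-1}$ its boundary. The space of equivariant functions in $H^2(\RN)$ is $\cH$, with $\|u\|^2:=\int(u^2+|\nabla u|^2+|D^2u|^2)$. We set
\[
\ell_u(y):=\|u\|_{L^2(B(y,1))},\qquad d_u(y):=\|D^2u\|_{L^2(B(y,1))}.
\]
A term with coefficient zero is understood to be absent. Constants $c,C>0$ may vary from line to line.

\section{The approximation scheme and the case $\beta\ge0$}\label{s:2}

\subsection{The functional framework}

Fix an admissible symmetry. There is a function $\omega$, with $\omega(R)\to0$ as $R\to\infty$, such that every $\cO$-invariant $\varphi\ge0$ satisfies
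\begin{equation}\label{sym}
\int_{B(y,1)}\varphi\le\omega(R)\int\varphi\qquad\text{for }|y|\ge R.
\end{equation}
Indeed, given $n$, each unit vector has $n$ distinct images under $\cO$, and the corresponding images of nearby unit vectors stay uniformly apart. By compactness of the sphere, $B(y,1)$ has $n$ disjoint images when $|y|$ is large.

We use two local facts. First, if $B$ is a ball and $\Phi$ is subcritical, then
\begin{equation}\label{loc}
w_n\rightharpoonup w\text{ in }H^2(B)\quad\Longrightarrow\quad\Phi(w_n)\to\Phi(w)\text{ in }L^1(B).
\end{equation}
This follows from Vitali's theorem and the Sobolev embeddings. For $N=4$ one uses that, for some $\alpha>0$, $\int_Be^{\alpha w^2}$ is bounded on the unit ball of $H^2(B)$. Second, let $a$ be the $L^2(B(y,1))$-projection of $u$ onto the affine functions. By Poincar\'e's inequality,
\begin{equation}\label{aff}
\|a\|_{L^\infty(B(y,1))}\le C\ell_u(y),\qquad\|u-a\|_{H^2(B(y,1))}\le Cd_u(y).
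\end{equation}

\begin{lemma}\label{le:tail}
Let $\Phi\ge0$ be subcritical and non-decreasing on $[0,\infty)$, and let $\delta>0$. There are $q>2$ and $\eta,C>0$ with the following properties. Every affine $a$ with $\|a\|_{L^2(B_1)}\le\eta$ satisfies $|a|\le\delta/2$ on $B_1$, and
\[
\int_{B(y,1)\cap\{|u|>\delta\}}\Phi(u)\le Cd_u(y)^q\qquad\text{whenever }\ell_u(y)\le\eta\text{ and }d_u(y)\le\eta.
\]
\end{lemma}

\begin{proof}
The first property holds for small $\eta$. Let $w:=u-a$, with $a$ as in \eqref{aff}. Where $|u|>\delta$ we have $|w|>\delta/2$ and $\Phi(u)\le\Phi(2w)$. If $N\le3$, this set is empty for small $\eta$. If $N\ge5$, then $\Phi(2w)\le C|w|^{2^{**}}$ on it, and we take $q=2^{**}$. If $N=4$, then $\Phi(2w)\le C|w|^3e^{w^2}$ on it. Since $\int_{B(y,1)}e^{2w^2}\le C$ for small $\eta$, H\"older's inequality gives the claim with $q=3$.
\end{proof}

We call a solution \emph{stationary} if, for all $X\in C_c^\infty(\RN,\RN)$,
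\begin{equation}\label{stat}
\int\Big[\frac{(\Delta u)^2+\beta|\nabla u|^2}2-G(u)\Big]\operatorname{div}X
=\int\Big[\Delta u\,(\Delta X\cdot\nabla u+2DX:D^2u)+\beta\,\nabla u\cdot DX\,\nabla u\Big].
\end{equation}

\begin{lemma}\label{le:id}
Assume {\rm(g1)} and let $u$ be a solution to \eqref{eq}.
\begin{itemize}
\item[(a)] For all $\zeta\in C_c^\infty(\RN)$,
\[
\int\big[\Delta u\,\Delta(\zeta u)+\beta\nabla u\cdot\nabla(\zeta u)\big]=\int\zeta g(u)u.
\]
If $u\in H^2(\RN)$, this holds for all smooth $\zeta\in W^{2,\infty}(\RN)$.
\item[(b)] $\|D^2u\|_2=\|\Delta u\|_2$ and $\|\Delta u\|_2^2+\beta\|\nabla u\|_2^2=\int g(u)u$.
\item[(c)] If $u$ is stationary, then
\begin{equation}\label{poh}
NI_\beta(u)=2\|\Delta u\|_2^2+\beta\|\nabla u\|_2^2.
\end{equation}
\item[(d)] If $u\in H^2(\RN)$ and $|g(s)|\le C|s|$ for all $s$, then $u$ is stationary.
\item[(e)] If $\beta>0$ and $N\ge3$, then $u\in D^2(\RN)$. If {\rm(g2$_m$)} holds, then $u\in H^2(\RN)$.
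\end{itemize}
\end{lemma}

\begin{proof}
(a) A theorem of Brezis and Browder \cite{BB} states that $\langle T,v\rangle=\int Tv$ whenever $T\in H^{-2}(\RN)\cap L^1_\loc(\RN)$, $v\in H^2(\RN)$ and $Tv\in L^1(\RN)$. Apply it to $v=\zeta u$ and $T=\zeta_1g(u)$, where $\zeta_1\in C_c^\infty$ equals $1$ near the support of $\zeta$. If $u\in H^2(\RN)$, take $T=g(u)$.

(b), (c) Let $A_R:=B_{2R}\setminus B_R$. We claim that, as $R\to\infty$,
\begin{equation}\label{ann}
R^{-2}\|u\|_{L^2(A_R)}+R^{-1}\|\nabla u\|_{L^2(A_R)}+|\beta|R^{-1}\|u\|_{L^2(A_R)}\to0.
\end{equation}
Since $\ell_u$ vanishes at infinity, $\|u\|_{L^2(A_R)}=o(R^{N/2})$. This handles the first term for $N\le4$ and the third for $N=2$. If $N\ge5$, then $u$ differs from an element of $L^{2^{**}}$ by an affine function, which must be zero. Likewise $u\in L^{2^*}$ if $N\ge3$ and $\beta\ne0$. H\"older's inequality then handles the remaining cases. The second term is at most $C(\|D^2u\|_{L^2(A_R)}+R^{-2}\|u\|_{L^2(A_R)})$, and \eqref{ann} follows.

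Let $\zeta_R:=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. By \eqref{ann}, $D^2(\zeta_Ru)\to D^2u$ and $\beta\nabla(\zeta_Ru)\to\beta\nabla u$ in $L^2$. Together with (a), this gives (b). Taking $X=\zeta_Rx$ in \eqref{stat} and using \eqref{ann} gives (c).

(d) Here $u\in H^4(\RN)$. Test the equation with $X\cdot\nabla u$ and integrate by parts.

(e) The first claim follows from the convergence of $\zeta_Ru$. Under (g2$_m$), $u^2\le C|g(u)u|$ on $\{|u|\le\delta\}$ for some $\delta>0$. Lemma \ref{le:tail} with $\Phi(s)=s^2$, integrated over large $|y|$, shows that $u^2$ is also integrable on $\{|u|>\delta\}$.
\end{proof}

From now until the end of Section \ref{s:3} we assume (g1), (g3), (g4). We fix an interval $\cT=[t_0,t_1]$ and a number $\mu\ge0$ according to one of three cases:
\begin{itemize}
\item[(A)] (g2) holds, $\beta\ge0$, $\cT=[\beta,\beta+1]$ and $\mu=0$;
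\item[(B)] (g2$_0$) holds, $\cT=[\beta,\beta+1]$ and $\mu=0$;
\item[(C)] (g2$_m$) holds, $\cT=[t_0,0]$ with $t_0<0$, and $t_0^2/4<\mu<m$.
\end{itemize}
For $t\in\cT$ let
\[
Q_t(u):=\|\Delta u\|_2^2+t\|\nabla u\|_2^2+\mu\|u\|_2^2.
\]
On $H^2(\RN)$ we have $Q_t(u)\ge c\|D^2u\|_2^2$ in all cases, $Q_t(u)\ge c\|u\|_p^2$ in case (B), and $Q_t(u)\ge c\|u\|^2$ in case (C).

Let $f(s):=g(s)+\mu s$. For $j\in\N$ let $f^\pm$ and $f_j^\pm$ be the odd functions given for $s\ge0$ by
\[
f^\pm(s):=\max\{\pm f(s),0\},\qquad f_j^\pm(s):=\min\{f^\pm(s),js\}.
\]
Set $f_\infty^\pm:=f^\pm$ and $f_j:=f_j^+-f_j^-$. Capital letters denote the primitives vanishing at $0$. By Dini's theorem, $f_j^\pm\to f^\pm$ locally uniformly. By (g3), the functions
\[
\Psi(s):=|s|\max_{[0,|s|]}f^+,\qquad\widetilde\Psi(s):=2|s|\max_{[0,|s|]}|f+b|
\]
are subcritical. For all $j\le\infty$ and $s\in\R$,
\begin{gather}
0\le f_j^+(s)s\le\Psi(s),\qquad0\le F_j^+(s)\le\Psi(s),\label{plus}\\
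0\le F_j^-(s)\le f_j^-(s)s+\widetilde\Psi(s).\label{minus}
\end{gather}
To see \eqref{minus}, note that the monotonicity of $b$ gives $f^-(r)\le f^-(s)+2\max_{[0,s]}|f+b|$ for $0\le r\le s$, and that this inequality passes to $f_j^-$.

In cases (A) and (C) we fix $\delta>0$ with $f<0$ on $(0,\delta]$, so that $\Psi=0$ on $[-\delta,\delta]$. We then take $\eta$ from Lemma \ref{le:tail} with $\Phi=\Psi$. In case (B) we have $\Psi(s)=o(|s|^p)$ as $s\to0$, and we set $\eta:=1$.

\subsection{Some compactness results}

\begin{lemma}\label{le:Psi}
Let $\{u_n\}\subset\cH$, with $\|D^2u_n\|_2$ bounded and $u_n\rightharpoonup u$ in $H^2_\loc(\RN)$. In cases {\rm(A)} and {\rm(C)} assume that there is $R_0$ with $\ell_{u_n}(y)\le\eta$ for all $n$ and all $|y|\ge R_0$. In case {\rm(B)} assume that $\|u_n\|_p$ is bounded. Then $\Psi(u_n)\to\Psi(u)$ in $L^1(\RN)$.
\end{lemma}

\begin{proof}
By \eqref{loc}, it suffices to show that the integrals of $\Psi(u_n)$ outside large balls are uniformly small. By \eqref{sym}, $d_{u_n}(y)^2\le C\omega(R)$ for $|y|\ge R$. In cases (A) and (C), Lemma \ref{le:tail} and Fubini's theorem give, for large $R$,
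\[
\int_{\{|x|>R+1,\ |u_n|>\delta\}}\Psi(u_n)\le C\int_{|y|>R}d_{u_n}(y)^q\,dy\le C\omega(R)^{(q-2)/2}\|D^2u_n\|_2^2,
\]
and we are done. In case (B), \eqref{sym} applied to $|u_n|^p$ shows that $\ell_{u_n}(y)\to0$ as $|y|\to\infty$, uniformly in $n$. So the same estimate holds for each $\delta>0$, with $C$ depending on $\delta$. The integral over $\{|u_n|\le\delta\}$ is at most $\|u_n\|_p^p\sup_{0<s\le\delta}\Psi(s)/s^p$, which is small with $\delta$.
\end{proof}

The next result is the core of the paper.

\begin{proposition}\label{pr:cpt}
Let $t_n\to t$ in $\cT$, $0\le\lambda_n\to0$, and $j_n\to\infty$ in $\N\cup\{\infty\}$. Let $u_n\in\cH$ be stationary solutions to
\[
\Delta^2u-t_n\Delta u=f_{j_n}(u)-(\mu+\lambda_n)u
\]
whose energies converge to $\sigma\in\R$. In case {\rm(C)} assume that $\|\nabla u_n\|_2$ is bounded. Then $\Delta^2u-t\Delta u=g(u)$ has an equivariant stationary solution $u$ with $I_t(u)=\sigma$.
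\end{proposition}

\begin{proof}
We pass to subsequences without further mention. By \eqref{poh},
\begin{equation}\label{pohn}
2\|\Delta u_n\|_2^2+t_n\|\nabla u_n\|_2^2\to N\sigma.
\end{equation}
Hence $\|D^2u_n\|_2$ and $t_n\|\nabla u_n\|_2^2$ are bounded in all cases, and $\|u_n\|_p$ is bounded in case (B).

\emph{Step 1. In cases {\rm(A)} and {\rm(C)} there is $R_0$ such that $\ell_{u_n}(y)<\eta$ for $|y|\ge R_0$ and all large $n$.}
Suppose not. Each $\ell_{u_n}$ is continuous and vanishes at infinity, so there are points $y_n$ with $|y_n|\to\infty$ and $\ell_{u_n}(y_n)=\eta$. By \eqref{sym}, $d_{u_n}(y_n)\to0$. By \eqref{aff}, $w_n:=u_n(\cdot+y_n)$ converges in $H^2(B_1)$ and a.e.\ to an affine function $a\not\equiv0$ with $|a|\le\delta/2$ on $B_1$. Take $0\le\zeta\in C_c^\infty(B_1)$, $\zeta\not\equiv0$. Lemma \ref{le:id}(a) and \eqref{plus} give
\[
\int\big[\Delta w_n\,\Delta(\zeta w_n)+t_n\nabla w_n\cdot\nabla(\zeta w_n)\big]+\int\zeta f_{j_n}^-(w_n)w_n\le\int\zeta\Psi(w_n).
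\]
The first integral tends to $t\,\nabla a\cdot\int\nabla(\zeta a)=0$, and the last to $\int\zeta\Psi(a)=0$. Fatou's lemma yields $\int\zeta f^-(a)a\le0$. This is impossible, since $f^-(a)a>0$ a.e.\ in $B_1$.

\emph{Step 2. The limit is a solution.}
By Step 1 (or the $L^p$ bound) and Poincar\'e's inequality, $\{u_n\}$ is bounded in $H^2_\loc$. Let $u_n\rightharpoonup u$ in $H^2_\loc$ and a.e. Then $u$ is equivariant and $D^2u,\,t\nabla u\in L^2$. Lemma \ref{le:id}(b), Lemma \ref{le:Psi} and \eqref{plus} give
\begin{equation}\label{neh}
Q_{t_n}(u_n)+\lambda_n\|u_n\|_2^2+\int f_{j_n}^-(u_n)u_n=\int f_{j_n}^+(u_n)u_n\to\int f^+(u)u<\infty.
\end{equation}
So $f_{j_n}(u_n)u_n$ is bounded in $L^1$, and in case (C) $\{u_n\}$ is bounded in $H^2(\RN)$. Since the energies and $\int F_{j_n}^+(u_n)$ are bounded, so is $\int F_{j_n}^-(u_n)$. By Fatou's lemma, $g(u)u$ and $G(u)$ are integrable. For every $L>0$ we have
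\[
|f_{j_n}(s)|\le\max_{[0,L]}|f|+|f_{j_n}(s)s|/L.
\]
Thus $f_{j_n}(u_n)\to f(u)$ in $L^1_\loc$ by Vitali's theorem, and $u$ solves the limit equation in the sense of distributions.

It remains to check that $\ell_u$ vanishes at infinity. In case (B) this holds because $u\in L^p$. In the other cases $\ell_u\le\eta$ outside $B_{R_0}$. Along any sequence $|y_i|\to\infty$, a subsequence of $u(\cdot+y_i)$ therefore converges in $H^2(B_1)$ to an affine $a$ with $|a|\le\delta/2$. Since $f^-(u)u\in L^1(\RN)$, we get $\int_{B_1}f^-(a)a=0$, that is, $a=0$.

\emph{Step 3. Strong convergence.}
By Lemma \ref{le:id}(b), the limit in \eqref{neh} equals $Q_t(u)+\int f^-(u)u$. By weak lower semicontinuity and Fatou's lemma, this forces
\[
Q_{t_n}(u_n)\to Q_t(u),\qquad\int f_{j_n}^-(u_n)u_n\to\int f^-(u)u.
\]
In case (C) it follows that $u_n\to u$ in $H^2(\RN)$. In the other cases both terms of $Q_{t_n}(u_n)$ are lower semicontinuous, so each converges. Thus, in all cases, $D^2u_n\to D^2u$ in $L^2$, and \eqref{pohn} gives
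\begin{equation}\label{lim}
2\|\Delta u\|_2^2+t\|\nabla u\|_2^2=N\sigma.
\end{equation}

\emph{Step 4. The energy.}
The non-negative functions $f_{j_n}^-(u_n)u_n$ converge a.e., and their integrals converge to the integral of the limit. So they converge in $L^1$. By \eqref{plus}, \eqref{minus} and \eqref{loc}, $F_{j_n}(u_n)\to F(u)$ in $L^1_\loc$. Since also $u_n\to u$ in $H^2_\loc$, we can pass to the limit in \eqref{stat}. Hence $u$ is stationary, and \eqref{poh} and \eqref{lim} give $I_t(u)=\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

For $j\in\N$ and $t\in\cT$ consider the even $C^1$ functional
\[
I_{j,t}(u):=\frac12Q_t(u)+\frac{e^t}{2j}\|u\|_2^2-\int F_j(u),\qquad u\in\cH.
\]
By symmetric criticality \cite{Pa} and Lemma \ref{le:id}(d), its critical points are stationary solutions to $\Delta^2u-t\Delta u=f_j(u)-(\mu+e^t/j)u$.

\begin{lemma}\label{le:gamma}
For every $k\ge1$ there are an odd map $\pi_k\in C(\Sp^{k-1},\cH)$ and numbers $J_k,C_k$ such that
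\[
I_{j,t}(\pi_k(\xi))\le-1,\qquad I_{j,t}(r\pi_k(\xi))\le C_k
\]
for all $j\ge J_k$, $t\in\cT$, $\xi\in\Sp^{k-1}$ and $r\in[0,1]$.
\end{lemma}

\begin{proof}
By (g4) there is a radial $\zeta\in C_c^\infty(\RN)$ with $\int G(s_0\zeta)>0$. Set
\[
P_\xi(x):=P(x)\sum_{i=1}^k\xi_i|x|^{2i},\qquad v_{n,\xi}:=s_0\zeta\tanh(nP_\xi)\in\cH.
\]
If $\xi_n\to\xi$ in $\Sp^{k-1}$, then $|v_{n,\xi_n}|\to s_0|\zeta|$ a.e., because $P_\xi\ne0$ a.e. By dominated convergence we can therefore fix $n$ with $\min_\xi\int G(v_{n,\xi})>0$. For large $L$, the map $\pi_k(\xi):=v_{n,\xi}(\cdot/L)$ satisfies $I_t\circ\pi_k\le-2$ for all $t\in\cT$. The functions $r\pi_k(\xi)$ are bounded in $C^2$ and supported in a common ball. Hence $I_{j,t}\to I_t$ uniformly on them and in $t$.
\end{proof}

Let $\Gamma_k$ be the set of odd maps in $C(\B^k,\cH)$ that extend $\pi_k$. For $j\ge J_k$ define
\[
\sigma_{k,j}(t):=\inf_{\pi\in\Gamma_k}\max_{\B^k}I_{j,t}\circ\pi,\qquad c_k:=\inf\{\sigma_{k,j}(t):j\ge J_k,\ t\in\cT\}.
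\]
Each $\sigma_{k,j}$ is non-decreasing, and $0\le c_k\le\sigma_{k,j}\le C_k$.

\begin{lemma}\label{le:ck}
We have $c_k\to+\infty$.
\end{lemma}

\begin{proof}
For all $j$ and $t$,
\begin{equation}\label{below}
I_{j,t}(u)\ge\frac12Q_{t_0}(u)+\int F_1^-(u)-\int\Psi(u).
\end{equation}
Choose $\{\varphi_i\}\subset C_c^\infty(\RN)$ such that no non-zero element of $L^1_\loc$ is orthogonal to all the $\varphi_i$. Fix $\Lambda>0$ and put
\[
E_k:=\Big\{u\in\cH:\int u\varphi_i=0\text{ for }1\le i<k\Big\},\qquad U:=\Big\{u\in\cH:Q_{t_0}(u)<2\Lambda,\ \sup\ell_u<\eta\Big\}.
\]
We claim that, for all large $k$,
\begin{equation}\label{claim}
\int\Psi(u)<1\ \text{ on }\overline U\cap E_k,\qquad\frac12Q_{t_0}(u)+\int F_1^-(u)\ge\Lambda\ \text{ on }\partial U\cap E_k.
\end{equation}
Let $u_k\in\overline U\cap E_k$, with $k\to\infty$ along any subsequence. Then $\{u_k\}$ is bounded in $H^2_\loc$ and converges weakly to $0$. By Lemma \ref{le:Psi}, $\int\Psi(u_k)\to0$. This proves the first inequality.

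If the second one fails at $u_k\in\partial U\cap E_k$, then $\ell_{u_k}(y_k)=\eta$ for some $y_k$. Since $u_k\to0$ in $L^2_\loc$, we have $|y_k|\to\infty$. In case (B) this contradicts \eqref{sym} for $|u_k|^p$. In cases (A) and (C), a subsequence of $u_k(\cdot+y_k)$ converges on $B_1$ to a non-zero affine function, and $F_1^-(s)>0$ for $s\ne0$. So $\liminf\int_{B(y_k,1)}F_1^-(u_k)>0$ along it. Then $\int F_1^-(u_k)\to\infty$ by \eqref{sym}, a contradiction. This proves \eqref{claim}.

Now let $k$ be large and $\pi\in\Gamma_k$. The set $V:=\{|\xi|<1:\pi(\xi)\in U\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^k$. By the Borsuk--Ulam theorem there is $\xi\in\partial V$ with $\pi(\xi)\in E_k$. By \eqref{below} and \eqref{claim}, $I_{j,t}(\pi(\xi))>-1$, so $|\xi|<1$. Hence $\pi(\xi)\in\partial U$ and $I_{j,t}(\pi(\xi))\ge\Lambda-1$. Therefore $c_k\ge\Lambda-1$.
\end{proof}

The next lemma is the monotonicity trick. We include the proof because we need a gradient bound that does not otherwise depend on $j$.

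\begin{lemma}\label{le:mono}
Let $j\ge J_k$, and let $\sigma_{k,j}$ be differentiable at an interior point $t$ of $\cT$. Then $I_{j,t}$ has a critical point $u$ with $I_{j,t}(u)=\sigma_{k,j}(t)$ and $\|\nabla u\|_2^2\le2\sigma_{k,j}'(t)+6$.
\end{lemma}

\begin{proof}
Write $\sigma:=\sigma_{k,j}(t)$, $\sigma':=\sigma_{k,j}'(t)$, $\lambda:=e^t/j$, and
\[
S:=\{u\in\cH:\|\nabla u\|_2^2+\lambda\|u\|_2^2\le2\sigma'+6,\ I_{j,t}(u)\le\sigma+1\}.
\]
This set is closed and symmetric, and it is bounded because $|F_j(s)|\le js^2/2$. For small $h>0$ there is $\pi^h\in\Gamma_k$ with $\max I_{j,t+h}\circ\pi^h\le\sigma+(\sigma'+2)h$. Since
\[
I_{j,t+h}(u)-I_{j,t}(u)\ge\frac h2\big(\|\nabla u\|_2^2+\lambda\|u\|_2^2\big),
\]
every $u\in\pi^h(\B^k)$ with $I_{j,t}(u)\ge\sigma-h$ lies in $S$.

Let $\e\in(0,1/2)$. Suppose that $\|I_{j,t}'(u)\|\ge8\sqrt\e$ whenever $|I_{j,t}(u)-\sigma|\le2\e$ and $\operatorname{dist}(u,S)\le2\sqrt\e$. The deformation lemma \cite[Lemmas 2.3 and 3.1]{W} then gives an odd continuous map of $\cH$ that does not increase $I_{j,t}$, fixes the points where $I_{j,t}<\sigma-2\e$, and sends $S\cap\{I_{j,t}\le\sigma+\e\}$ into $\{I_{j,t}\le\sigma-\e\}$. Composing it with $\pi^h$, for small $h$, contradicts the definition of $\sigma$. So there is a Palais--Smale sequence $\{u_n\}$ at level $\sigma$ with $\operatorname{dist}(u_n,S)\to0$.

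A subsequence converges weakly and a.e.\ to a critical point $u$. Lemma \ref{le:Psi} applies, by \eqref{sym} and the boundedness of $\{u_n\}$ in $\cH$. Together with Fatou's lemma it gives
\[
\limsup_n\big(Q_t(u_n)+\lambda\|u_n\|_2^2\big)=\limsup_n\int f_j(u_n)u_n\le\int f_j(u)u=Q_t(u)+\lambda\|u\|_2^2.
\]
The right-hand side is the square of an equivalent Hilbert norm. Hence $u_n\to u$, so $u\in S$ and $I_{j,t}(u)=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
We are in case (A) or (B). Fix $k$. For each $j\ge J_k$ choose a point of $(\beta,\beta+1/j)$ at which $\sigma_{k,j}$ is differentiable, and take the critical point given by Lemma \ref{le:mono}. Its energy lies in $[c_k,C_k]$. Proposition \ref{pr:cpt}, applied along a subsequence, gives an equivariant solution $u_k$ to \eqref{eq} with $I_\beta(u_k)\ge c_k$. We conclude by Lemma \ref{le:ck}.
\end{proof}

\section{The case $\beta<0$}\label{s:3}

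\subsection{Proof of Theorem \ref{th:2}(a)}\label{s:ae}

Fix $t_0\in(-2\sqrt m,0)$ and $\mu$ as in case (C). As in \cite{St}, we integrate the derivatives of the minimax values. By monotonicity and Fatou's lemma,
\[
\int_{t_0}^0\liminf_{j\to\infty}\sigma_{k,j}'(t)\,dt\le C_k.
\]
So, for almost every $\beta\in(t_0,0)$, all the $\sigma_{k,j}$ are differentiable at $\beta$ and $\liminf_j\sigma_{k,j}'(\beta)<\infty$ for every $k$. Fix such a $\beta$ and any $k$. Along a sequence $j\to\infty$, the critical points from Lemma \ref{le:mono} have gradients bounded in $L^2$. Proposition \ref{pr:cpt} gives a stationary solution $u_k\in\cH$ to \eqref{eq} with $I_\beta(u_k)\in[c_k,C_k]$. We conclude by Lemma \ref{le:ck}, letting $t_0\to-2\sqrt m$ along a sequence.\qed

\begin{remark}
Suppose that (g3) is weakened to the one-sided condition that $(sg(s))_+$ is subcritical. Only \eqref{minus} is lost, and it is used only in Step 4 of Proposition \ref{pr:cpt}. By \eqref{lim}, the proofs of Theorems \ref{th:1} and \ref{th:2}(a) still give infinitely many solutions, now with $2\|\Delta u_k\|_2^2+\beta\|\nabla u_k\|_2^2\to+\infty$.
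\end{remark}

\subsection{Proof of Theorem \ref{th:2}(b)}

Take $\mu$ from \eqref{AR} and $t_0<\beta$ with $t_0^2/4<\mu$, and fix $k$. By Subsection \ref{s:ae} there are $\beta_n\to\beta$ and stationary solutions $u_n\in\cH$ for the parameters $\beta_n$, with $I_{\beta_n}(u_n)\in[c_k,C_k]$. It suffices to prove that $\rho_n:=\|u_n\|$ is bounded, since Proposition \ref{pr:cpt} then applies with $j_n=\infty$ and $\lambda_n=0$.

If $\gamma>2$, Lemma \ref{le:id}(b) gives $(\gamma/2-1)Q_{\beta_n}(u_n)\le\gamma C_k$, and we are done. So let $\gamma=2$, that is, $K(s):=g(s)s-2G(s)\ge0$. Suppose that $\rho_n\to\infty$ along a subsequence. By Lemma \ref{le:id}(b) and (c),
\begin{equation}\label{two}
\int K(u_n)=2I_{\beta_n}(u_n),\qquad\|\Delta u_n\|_2^2+2\int G(u_n)=(N-2)I_{\beta_n}(u_n).
\end{equation}
The function $G(s)/s^2$ is non-decreasing on $(0,\infty)$, so $G(s)\ge cs^2$ for $|s|\ge s_0$. Moreover $-2G(s)\le K(s)+f^-(s)s+\mu s^2$ for all $s$. Hence \eqref{two} gives
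\begin{equation}\label{key}
\rho_n^2\le C+C\int_{\{|u_n|\le s_0\}}\big(u_n^2+f^-(u_n)u_n\big).
\end{equation}
We show that the last integral is $o(\rho_n^2)$.

Let $\delta_*$ be the first positive zero of $f$. If $K$ vanished on $(0,\delta_*)$, then $f$ would be linear there, hence zero, which is false. So $K>0$ on some interval $[\delta_1,\delta_2]\subset(0,\delta_*)$ with $\delta_1<\delta_2$. Put
\[
Z_n:=\{\delta_1\le|u_n|\le\delta_2\},\qquad\Omega_n:=\{|u_n|>\delta_2\}.
\]
By \eqref{two}, the measures $|Z_n|$ are bounded. Note that $\Psi(u_n)=0$ outside $\Omega_n$.

\emph{Step 1. We have $|\Omega_n|=o(\rho_n^2)$.}
We may assume that $v_n:=u_n/\rho_n\to v$ in $H^1_\loc$ and a.e. Where $v\ne0$ we have $|u_n|\to\infty$, and $\nabla v=0$ a.e.\ on $\{v=0\}$. So $\mathbf 1_{Z_n}\nabla v\to0$ a.e., and $\int_{Z_n\cap B_R}|\nabla v_n|\to0$ for every $R$. For $r>2$ close to $2$, the Sobolev inequality on unit balls and \eqref{sym} give
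\[
\int_{|x|>R+1}|\nabla v_n|^r\le C\omega(R)^{(r-2)/2}.
\]
Since $|Z_n|$ is bounded, it follows that $\int_{Z_n}|\nabla u_n|=o(\rho_n)$. The $W^{1,1}$ Sobolev inequality for $\min\{(|u_n|-\delta_1)_+,\delta_2-\delta_1\}$ now gives $|\Omega_n|^{(N-1)/N}=o(\rho_n)$. This suffices, because $N/(N-1)\le2$.

\emph{Step 2. A slowly varying cut-off.}
Fix $\e\in(0,1)$, and let $\varphi$ be the multiple of $\exp(-\e\sqrt{1+|x|^2})$ with integral $1$. Let $\theta\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
e_n:=\varphi*(u_n^2+|\nabla u_n|^2+|D^2u_n|^2),\qquad\zeta_n:=\theta(\e e_n).
\]
We have $|\nabla\varphi|+|D^2\varphi|\le C\e\varphi$ and $\int e_n=\rho_n^2$. Therefore
\[
|\nabla\zeta_n|+|D^2\zeta_n|\le C\e,\qquad|\{\zeta_n\ne1\}|\le\e\rho_n^2.
\]
Lemma \ref{le:id}(a) with $\zeta=\zeta_n^2$ gives, with $C$ independent of $\e$ and $n$,
\begin{equation}\label{cut}
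Q_{\beta_n}(\zeta_nu_n)+\int\zeta_n^2f^-(u_n)u_n\le\int\zeta_n^2\Psi(u_n)+C\e\rho_n^2.
\end{equation}
If $B=B(y,1)$ meets the support of $\zeta_n$, then $\|u_n\|_{H^2(B)}$ is bounded by a constant depending only on $\e$ and $N$. For such balls and every $\tau>0$ we claim that
\[
\int_B\Psi(u_n)\le\tau\|u_n\|_{H^2(B)}^2+C_{\e,\tau}|B\cap\Omega_n|.
\]
For $N\le3$ this holds because $u_n$ is uniformly bounded on $B$. For $N\ge5$ use $\Psi(s)\le\tau'|s|^{2^{**}}+C\mathbf 1_{\{|s|>\delta_2\}}$ with $\tau'$ small. For $N=4$ replace $|s|^{2^{**}}$ by $s^2e^{\alpha s^2}$, with $\alpha$ small in terms of $\e$, and use H\"older's inequality.

Integrating in $y$ and using Step 1, we get $\int\zeta_n^2\Psi(u_n)=o(\rho_n^2)$ for fixed $\e$. Then \eqref{cut} yields
\[
\int_{\{|u_n|\le s_0\}}\big(u_n^2+f^-(u_n)u_n\big)\le\int\zeta_n^2\big(u_n^2+f^-(u_n)u_n\big)+C|\{\zeta_n\ne1\}|\le(C\e+o(1))\rho_n^2.
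\]
For small $\e$ this contradicts \eqref{key}.\qed

\section{The Adams inequality}\label{s:4}

Ruf and Sani \cite[Theorem 1.4]{RS} proved that
\[
\sup\Big\{\int_{\R^4}(e^{\alpha v^2}-1):v\in H^2(\R^4),\ \|(-\Delta+1)v\|_2\le1\Big\}
\]
is finite for $\alpha=32\pi^2$ and infinite for larger $\alpha$. By scaling, $-\Delta+1$ may be replaced by $-\Delta+\frac14$.

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $\|u\|_{D^2}\le1$. Write $u=u_1+u_2$, where $\hat u_1=\hat u\,\mathbf 1_{\{|\xi|<1\}}$, and let $\vartheta:=\|u_1\|_{D^2}^2$. Then $\|u_2\|_{D^2}^2\le1-\vartheta$. Since $|\xi|^{-2}$ is integrable near $0$ in $\R^4$, we also have $\|u_1\|_\infty^2\le C\vartheta$. If $0<\vartheta<1$, put $v:=u_2/\sqrt{1-\vartheta}$. Then
\[
u^2\le\frac{u_1^2}\vartheta+\frac{u_2^2}{1-\vartheta}\le C+v^2.
\]
The bound $u^2\le C+v^2$ also holds for $\vartheta=0$, with $v=u$, and for $\vartheta=1$, with $v=0$. For $|\xi|\ge1$ we have $(|\xi|^2+\frac14)^2\le|\xi|^4+|\xi|^2$, so $\|(-\Delta+\frac14)v\|_2\le1$. By the Sobolev inequality, $|\{|u|>1\}|\le\|u\|_4^4\le C$. Hence, for $\alpha=32\pi^2$,
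\[
\int_{\R^4}(e^{\alpha u^2}-1-\alpha u^2)\le C\int_{\{|u|\le1\}}u^4+C\int_{\{|u|>1\}}e^{\alpha v^2}\le C.
\]
For larger $\alpha$ the supremum is infinite, because $\|(-\Delta+1)v\|_2\le1$ implies $\|v\|_{D^2}\le1$ and $\|v\|_2\le1$.
\end{proof}

\section{Open problems and related remarks}\label{s:open}

\textbf{Question 1:} does Theorem \ref{th:2}(a) hold for every $\beta\in(-2\sqrt m,0)$?

The method of \cite{HIT,DPS} bounds all Palais--Smale sequences that asymptotically satisfy \eqref{poh}. At least in the plane, no such bound holds for general $g$ at any critical level, whatever the value of $\beta\in(-2\sqrt m,0)$.

\begin{proposition}
Let $N=2$, $m>0$ and $\beta\in(-2\sqrt m,0)$. There is an odd Lipschitz function $g$, equal to $-ms$ on $[-1,1]$ and satisfying {\rm(g4)}, with the following property. For every radial solution $u$, including $u=0$, there is an unbounded sequence of radial functions $v_n\in H^2(\R^2)$ with
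\[
I_\beta(v_n)\to I_\beta(u),\qquad I_\beta'(v_n)\to0,\qquad2\|\Delta v_n\|_2^2+\beta\|\nabla v_n\|_2^2-2I_\beta(v_n)\to0.
\]
\end{proposition}

\begin{proof}
Since $\beta^2<4m$, the equation $z''''-\beta z''+mz=0$ has a solution $z(x)=e^{-\kappa x}\cos\nu x$ with $\kappa>0$. For $L>0$ consider the convex set of smooth even functions $w$ on $\R$ such that $w(x)=z(x-L)$ for $x\ge L$, $w'<0$ on $(0,L]$, and $w''(0)<0$. Put
\[
E(w):=\int_\R\big(2(w'')^2+\beta(w')^2\big).
\]
Let $\psi\not\equiv0$ be smooth, even, supported in $[-1,1]$ and non-increasing on $[0,1]$. For large $L$, adding a large multiple of $\psi(\cdot/L)$ to $w$ makes $E$ negative. Adding a large multiple of $\psi(\cdot/\e)$, with $\e$ small, makes it positive. So the set contains some $w$ with $E(w)=0$.

Define $g(s):=-ms$ on $[0,1]$ and $g(w(x)):=w''''(x)-\beta w''(x)$ for $x\in[0,L]$. Continue $g$ with slope $1$ beyond $w(0)$, and extend it oddly. Then (g4) holds, and $g$ is Lipschitz because $w$ is even and $w''(0)<0$. We have $w''''-\beta w''=g(w)$ on $\R$. Multiplying by $xw'$ gives
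\[
\int_\R\Big(\frac12(w'')^2+\frac\beta2(w')^2-G(w)\Big)=E(w)=0.
\]

Let $w_R(x):=w(|x|-R)$ for $|x|\ge2$, cut off smoothly inside $B_2$. The two one-dimensional integrands above are even, decay exponentially and have integral zero. So polar coordinates give $I_\beta(w_R)\to0$ and $2\|\Delta w_R\|_2^2+\beta\|\nabla w_R\|_2^2\to0$ as $R\to\infty$. Moreover $\|w_R\|\to\infty$, and $w_R$ solves \eqref{eq} up to an error $O(R^{-1/2})$ in $L^2$.

By Lemma \ref{le:id}, $u$ belongs to $H^2(\R^2)$ and satisfies \eqref{poh}. The function
\[
\phi(R):=\int\big(u^2+|\nabla u|^2+|D^2u|^2\big)e^{-\kappa||x|-R|}\,dx
\]
is integrable, so $R_n\phi(R_n)\to0$ for some $R_n\to\infty$. Put $v_n:=u+w_{R_n}$. Since $g$ is Lipschitz,
\[
|G(r+s)-G(r)-G(s)|+|g(r+s)-g(r)-g(s)|^2\le C|rs|.
\]
By the Cauchy--Schwarz inequality, all mixed integrals are therefore $O\big(\sqrt{R_n\phi(R_n)}\big)$, and the three limits follow.
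\end{proof}

\textbf{Question 2:} are there infinitely many non-radial solutions when $N\in\{2,3\}$?

For $-\Delta u=g(u)$, such solutions have recently been built from many interacting peaks; see \cite{TW} and the work of Jing, Liu and Liu discussed there. The construction in \cite{TW} uses the positivity and monotonicity of ground states, which are not available for \eqref{eq} in general.

\end{document}
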